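\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\qed}{\hfill $\square$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}

\begin{document}

\begin{center}
{\Large \bf Random tilings without}

\bigskip
{\Large \bf singular continuous diffraction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}
\begin{abstract}
We exclude singular continuous diffraction for all periodic bipartite dimer
models in the plane and for the random tilings of codimension one in every
dimension $D\geq 2$. The result holds for every ergodic Gibbs state in which
all tiles occur, for incommensurate tile shapes, and for all local
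decorations. The Bragg part is determined. In particular, a lozenge tiling
with generic edge vectors has absolutely continuous diffraction apart from the
peak at the origin. In arbitrary codimension, we prove that roughness of the
lifted surface implies the same for almost every shape. We also construct
ergodic rhombus tilings with exact 8-, 10- and 12-fold statistical symmetry
and logarithmic phason fluctuations whose spectrum is of this type.
\end{abstract}

\subsection*{Introduction}

Of the three parts of a diffraction measure, the singular continuous one is the
least understood for random tilings. Baake and H\"offe
\cite[Thms.\ 4 and 5]{BH} showed that it vanishes for the domino and the
lozenge tiling, and they computed the Bragg part. Their proof uses the exact
solution of the dimer model to see that the connected pair correlations are
square summable. This method also covers the dart-rhombus tiling \cite{Hoeffe}
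and, with the decay estimates of Kenyon, Okounkov and Sheffield \cite{KOS},
dimers on other periodic bipartite planar graphs. Related results for lattice
gases appear in \cite{BZ}. These arguments need a rate of decay, and they need
the scatterers to lie in finitely many cosets of a lattice.

The second restriction excludes quasicrystals, whose vertices generate a dense
subgroup of space. Here the expectations come from scaling arguments
\cite{Henley}. For $D\geq 3$, one expects Bragg peaks and an absolutely
continuous background. In the plane, the phason variance should grow
logarithmically, and this is expected to replace the non-trivial Bragg peaks by
a singular continuous component; see \cite[Outlook]{BH} and
\cite[Sec.\ 5]{BBG}.

Our first result, Theorem~\ref{main}, removes both restrictions in codimension
one. It excludes a singular continuous part for a class of dimer models in any
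dimension $D\geq 2$, with arbitrary tile shapes and decorations, and it uses no
exact solution. The class contains the rhombohedral tilings of $3$-space with
four edge vectors, and the expected spectral type is confirmed for them. In the
plane, the outcome is contrary to the expectation. A lozenge tiling with
incommensurate edges is a maximal entropy ensemble with a dense vertex module
and logarithmic phason variance. It does lose its non-trivial Bragg peaks, but
no singular continuous part appears.

Two further results show that this is not special to codimension one. By
Theorem~\ref{generic}, any rough ensemble has, for almost every shape,
absolutely continuous diffraction away from the origin. Theorem~\ref{symm}
gives examples with the regular rhombi and exact $2n$-fold symmetry. We do
{\em not} settle the case of the uniformly weighted ensembles with 8-, 10- or
12-fold symmetry. The Outlook says what is missing.

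The starting point is that the singular part of the spectrum can be read off
the configuration at infinity. This is a classical idea from the interpolation
theory of stationary processes \cite{Rozanov}; see \cite{LR} for random
measures. Our analysis of the tail of a dimer model follows the cluster
swapping method of Sheffield \cite[Ch.\ 8]{Sheffield}, in the form given to it
by Lammers \cite{Lammers}. The classification of gradient states and the height
offset are Sheffield's. We give full proofs, because we need the tail of the
heights themselves, under an infinite measure. The dependence of spectra on
tile shapes was studied for substitution tilings by Clark and Sadun \cite{CS}.

The article is organized as follows. We first relate the diffraction of a
lifted tiling to its tail. The next Section determines the tail of the dimer
models and derives their spectrum. We then turn to higher codimension, and
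construct the symmetric examples in an Addendum.

\subsection*{Diffraction and the tail}

\subsubsection*{Lifts and shapes}

A {\em configuration} is a non-empty set $\Sigma\subset\ZZ^n$ whose points
carry labels from a finite alphabet. We fix a translation invariant Borel set
$\Omega$ of configurations. The basic example comes from a tiling of $\RR^D$ by
parallelepipeds with edge vectors $v_1,\dots,v_n$. Counting the edges of each
type along paths lifts the vertices to $\ZZ^n$, and the labels record the tiles
at each vertex. The number $n-D$ is the codimension.

A {\em state} is a $\ZZ^n$-invariant measure $m$ on $\Omega$ with
$m(0\in\Sigma)=1$. It is $\sigma$-finite, and its restriction to
$\{0\in\Sigma\}$ describes the configuration as seen from a typical point. A
{\em tail event} is a Borel subset of $\Omega$ that is invariant under
modifications at finitely many sites. These events form the $\sigma$-algebra
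$\cT$, which is {\em trivial} if each of them is null or co-null. We call $m$
{\em flat} if some tail event has finite positive measure, and {\em rough}
otherwise. For a Gibbs state, conditioning on such an event gives a Gibbs
probability measure for the lifted surface itself, with tight phason
fluctuations. So this is the usual distinction between localized and
delocalized surfaces, compare \cite[Sec.\ 1.1]{Sheffield}.

A {\em shape} is a linear map $L\colon\RR^n\to\RR^D$ for which there is a
constant $C$ such that, for all $\Sigma\in\Omega$, the set $L\Sigma$ meets
every ball of radius $C$ and
\begin{equation}\label{shape}
   |x-x'| \;\leq\; C\,(1+|Lx-Lx'|) \qquad (x,x'\in\Sigma).
\end{equation}
In the example, the map with $Le_j=v_j$ is a shape, and so are all nearby maps.
A {\em decoration} consists of finitely many vectors $r_j\in\RR^D$ and
functions $w_j\colon\Omega\to\CC$, each of which depends on finitely many sites
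and vanishes unless $0\in\Sigma$. It defines the translation bounded Dirac comb
\begin{equation}\label{comb}
   \omega \;=\; \sum_j\sum_{x\in\Sigma} w_j(\Sigma-x)\,\delta_{Lx+r_j}\, .
\end{equation}

To obtain a stationary process, let $X$ be the quotient of
$\Omega\times\RR^D$ by the relation $(\Sigma,y)\sim(\Sigma-g,y+Lg)$,
$g\in\ZZ^n$. The class of $(\Sigma,y)$ stands for the pattern $y+L\Sigma$. A
fundamental domain consists of the pairs for which $0$ is the lexicographically
first minimizer of $|y+Lx|$ over $x\in\Sigma$. It has finite positive measure
$1/d$ with respect to $dm\,dy$. Normalizing gives a probability measure $P$ on
$X$ with
\begin{equation}\label{campbell}
   \EE \sum_{x\in\ZZ^n} F(\Sigma-x,y+Lx) \;=\; d\int\!\!\int F\,dm\,dy
\end{equation}
for integrable $F$. In particular, $d$ is the mean density of $L\Sigma$. The
translations act on $L^2(P)$ by $U_tF(\Sigma,y)=F(\Sigma,y-t)$, and they act
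ergodically if and only if $m$ is ergodic.

We use $\hat\psi(k)=\int e^{-2\pi ik\cdot x}\psi(x)\,dx$. For
$\psi\in C_c(\RR^D)$, put
\begin{equation}\label{obs}
   f(\Sigma,y) \;=\; (\psi*\omega)(-y)\, .
\end{equation}
The following facts are standard \cite{Dworkin,Hof,BBM,BBG}. If $m$ is ergodic,
the autocorrelation $\gamma$ of $\omega$, averaged over centred balls, exists
for $m$-almost every $\Sigma$ and does not depend on $\Sigma$. The diffraction
measure $\hat\gamma$ satisfies
\begin{equation}\label{dworkin}
   \langle U_tf,f\rangle \;=\;
   \int e^{2\pi ik\cdot t}\,|\hat\psi(k)|^2\,\hat\gamma(dk)\, .
\end{equation}
For a single weight $w$ with $r=0$, Eq.~(\ref{campbell}) gives
\begin{equation}\label{auto}
   \gamma \;=\; d\sum_{g\in\ZZ^n}c(g)\,\delta_{Lg}\, ,\qquad
   c(g)\;=\;\int w(\Sigma-g)\,\overline{w(\Sigma)}\,dm\, .
\end{equation}

\subsubsection*{The singular part}

\begin{lemma}\label{interp}
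  Let $U$ be a strongly continuous unitary representation of\/ $\RR^D$ or\/
  $\ZZ^n$, and let $f_s$ be the projection of a vector $f$ to the subspace of
  singular spectral type. Then, for every $R$, the vector $f_s$ lies in the
  closed span of $\{U_tf : |t|>R\}$.
\end{lemma}
{\sc Proof}: Identify the cyclic space of $f$ with $L^2(\sigma)$, where
$\sigma$ is the spectral measure of $f$. Then $U_tf=e^{2\pi ik\cdot t}$, and
$f_s$ is the indicator of a Lebesgue null set that carries the singular part of
$\sigma$. If $q$ is orthogonal to all $U_tf$ with $|t|>R$, the finite measure
$q\sigma$ has a compactly supported Fourier transform and is therefore
absolutely continuous. Hence $q$ is orthogonal to $f_s$. \qed\smallskip

Apply this to the function $f$ of (\ref{obs}). Choose linear combinations $f_R$
of the $U_tf$ with $|t|>R$ such that $\|f_R-f_s\|\leq2^{-R}$ for
$R=1,2,\dots$. They converge almost everywhere. For fixed $y$, a given finite
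modification of $\Sigma$ does not affect $f_R(\Sigma,y)$ once $R$ is large. So
$f_s$ has a version with the property
\begin{equation}\label{tailversion}
   f_s(\,\cdot\,,y) \text{ is $\cT$-measurable for every } y\in\RR^D .
\end{equation}

\begin{prop}\label{criterion}
  Let $m$ be a state and $L$ a shape, and assume one of the following.
  \begin{enumerate}
  \item[\rm (i)] $\cT$ is trivial. In this case, put $\theta=0$ and $\alpha=0$.
  \item[\rm (ii)] $m$ is ergodic, $n=D+1$, and $\cT$ is generated, up to null
     sets, by a real function $\theta$ with
     $\theta(\Sigma+g)=\theta(\Sigma)+\alpha\cdot g$. Here $\alpha\in\RR^n$,
     and the linear map $\xi\mapsto(\alpha\cdot\xi,L\xi)$ is invertible.
  \end{enumerate}
  Then $m$ is ergodic and, for every decoration, $\hat\gamma_{sc}=0$ and
  \begin{equation}\label{bragg}
     \hat\gamma_{pp} \;=\; d^2\sum_{k}\Bigl|\sum_j e^{-2\pi ik\cdot r_j}
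         \int w_j\,e^{2\pi i\kappa\theta}\,dm\Bigr|^2\,\delta_k\, .
  \end{equation}
  The sum runs over all $k\in\RR^D$ for which
  $L^{T}k-\kappa\alpha\in\ZZ^n$ for some $\kappa\in\RR$, and any such $\kappa$
  may be used.
\end{prop}
{\sc Proof}: By (\ref{tailversion}), $f_s=F(\theta,y)$ almost everywhere, where
$F$ is invariant under $(\theta,y)\mapsto(\theta-\alpha\cdot g,y+Lg)$. In
case~(ii), these shifts form a lattice in $\RR^{D+1}$, so $F$ is a function on
a torus. In case~(i), $F$ depends on $y$ alone. It is then invariant under the
closure of $L\ZZ^n$, since translation is continuous for local convergence in
measure. So again $F$ is a function on a compact abelian group.

The characters of these groups are the functions
$e_{k,\kappa}=\exp(-2\pi i(k\cdot y+\kappa\theta))$ with
$L^Tk-\kappa\alpha\in\ZZ^n$. They span a dense subspace of $L^2$ for any
probability measure on the group, and
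$U_te_{k,\kappa}=e^{2\pi ik\cdot t}e_{k,\kappa}$. Thus $f_s$ has a pure point
spectral measure, carried by the stated set of $k$.

By (\ref{campbell}), the functions (\ref{obs}), for all $\psi$ and all
decorations, span a dense subspace of $L^2(P)$. In case~(i), every invariant
function is therefore a function of $y$ alone, and hence constant. So $P$ is
ergodic in both cases, and its eigenvalues are simple. Finally,
(\ref{campbell}) gives
\[
   \langle f,e_{k,\kappa}\rangle \;=\; d\,\hat\psi(k)
   \sum_j e^{-2\pi ik\cdot r_j}\int w_j\,e^{2\pi i\kappa\theta}\,dm\, ,
\]
and the claim follows from (\ref{dworkin}). \qed

\subsection*{Dimer models in arbitrary dimension}

\subsubsection*{Preliminaries}

Let $D\geq2$. Consider a connected, simply connected, locally finite
two-dimensional cell complex with vertex set $V$ and set $E$ of oriented edges.
We assume that $\ZZ^D$ acts freely on it, with finitely many orbits and
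respecting the orientations. Each face is bounded by a directed closed path
without repeated edges, and each edge lies on a face. A {\em cover} is a set
$M\subset E$ that contains exactly one edge of every face. We assume that there
is a $\ZZ^D$-invariant cover $M_0$, and we fix periodic activities $z_e>0$.
These data define a {\em dimer model}. There are two main examples.
\begin{enumerate}
\item[(a)] Take the dual complex of a periodic bipartite planar graph, with
  edges oriented so that the black vertex is on the left. The covers are the
  perfect matchings. This includes dominoes and lozenges.
\item[(b)] Take $V=\ZZ^{D+1}/\ZZ(1,\dots,1)$, with edges from $x$ to $x+e_j$,
  and one face for each directed cycle that uses every direction once. The
  covers correspond to the stepped surfaces in $\ZZ^{D+1}$, that is, to the
  tilings of $\RR^D$ by the $D+1$ parallelepipeds spanned by all but one of the
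  vectors $v_1,\dots,v_{D+1}$ \cite{LMN,Lammers}. The $v_j$ may be any
  spanning vectors that satisfy a linear relation with positive coefficients.
  For $D=2$, these are the lozenge tilings.
\end{enumerate}

Let $B\subset E$ be finite. The {\em boundary condition} of $M$ on $B$ is the
set of faces that contain an edge of $M\cap B$. It is determined by $M\cap B$,
and also by $M\setminus B$. Write $z(A)=\prod_{e\in A}z_e$, and let $Z_B(M)$ be
the sum of $z(A)$ over all $A\subset B$ that cover these faces exactly once and
no others. A probability measure $\nu$ on covers is a {\em Gibbs state} if, for
all $B$ and given $M\setminus B$, each such $A$ occurs as $M\cap B$ with
probability $z(A)/Z_B(M)$. From now on, $\nu$ is a $\ZZ^D$-invariant ergodic
Gibbs state which is {\em non-degenerate}, meaning
\begin{equation}
   0 \;<\; \rho_e:=\nu(e\in M) \;<\; 1 \qquad\text{for all } e\in E .
\end{equation}
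For dominoes and in example (b), this says that each tile has positive
frequency.

The function $1_M-1_{M_0}$ sums to zero around each face, so it is the gradient
of a {\em height function} $h\colon V\to\ZZ$, unique up to a constant. The
height functions are precisely the $h$ with $\nabla h+1_{M_0}\in\{0,1\}$. They
are closed under the pointwise maximum $\vee$ and minimum $\wedge$.

Fix $o\in V$. Let $m$ be the measure on height functions that is the product of
$\nu$ and counting measure for $h(o)$. It is invariant and ergodic under the
action $h\mapsto h(\,\cdot-t)+a$ of $(t,a)\in\ZZ^{D+1}$. We identify $h$ with
the configuration $\Sigma=\{(t,h(o+t)):t\in\ZZ^D\}$, where the point above $t$
is labelled by the pattern of $M$ in the cell $t$. Then $m$ is a state, and
finite modifications of $\Sigma$ are finite modifications of $h$.

A shape has the form $L(t,a)=L_0t+ab$ with $b\in\RR^D$. For invertible $L_0$,
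all small $b$ are allowed, and $b=0$ gives scatterers on a rigid lattice. In
example (b), take for $M_0$ the edges of direction $D+1$. The automorphism
$(t,a)\mapsto(t,0)-a(1,\dots,1)$ of $\ZZ^{D+1}$ then maps $\Sigma$ to the
vertex set of the stepped surface, and each choice of the $v_j$ defines a
shape.

Write $|x|=\|t\|_\infty$ for $x=v+t$, where $v$ runs through a fixed set of
orbit representatives. The mean height $\bar h$ is defined by
$\nabla\bar h=\rho-1_{M_0}$ and $\bar h(o)=0$. It satisfies
$\bar h(x+t)=\bar h(x)+s\cdot t$, and $s\in\RR^D$ is the {\em slope}. By
non-degeneracy, there is an $\eta>0$ such that
\begin{equation}\label{floor}
   \lfloor\bar h+g\rfloor \text{ is a height function whenever }
   g\colon V\to\RR \text{ has } |\nabla g|\leq\eta\, .
\end{equation}
Call $h$ {\em regular} if $h(x)-\bar h(x)=o(|x|)$. This holds almost surely.
Indeed, the rescalings of $h$ are uniformly Lipschitz, and the ergodic theorem
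for the increments shows that each of their limits has gradient $s$.

We use two immediate consequences of the Gibbs property.
\begin{enumerate}
\item[(G1)] If a set has full measure, it contains all finite modifications of
  almost every configuration.
\item[(G2)] Suppose that a Borel involution of the pairs $(h,h')$ makes only
  finite modifications and leaves $h+h'$ fixed. Then it preserves $m\otimes m$,
  and also the product of any two Gibbs probability measures on height
  functions.
\end{enumerate}

\subsubsection*{Walls between two covers}

For two covers $M,M'$ with heights $h,h'$, put $u=h-h'$ and $S=1_M+1_{M'}$.
Each face contains either no edge or two edges of $M\triangle M'$. Linking
these two edges partitions $M\triangle M'$ into classes, called {\em walls}.
The connected components of the graph $(V,E\setminus(M\triangle M'))$ are
called {\em domains}. Walls and domains depend only on $S$. Given $S$, each
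wall can be divided between $M$ and $M'$ in exactly two ways, its
{\em orientations}, and any choice of orientations gives a pair of covers.

\begin{lemma}\label{tree}
  Each wall borders exactly two domains, and the domains and walls are the
  vertices and edges of a tree. The function $u$ is constant on domains and
  changes by $\pm1$ across a wall, according to its orientation. A wall is
  finite if and only if one of its two sides is finite. If there is an infinite
  domain, then the infinite domains and infinite walls form a subtree, and
  every infinite connected subset of $V$ meets an infinite domain.
\end{lemma}
{\sc Proof}: We have $\nabla u=1_M-1_{M'}$. Consider a face with two edges of a
wall $W$. Its other edges join the two endpoints with the larger value of $u$,
and also the two with the smaller value. Hence all upper endpoints of $W$ lie
in one domain, and all lower ones in another. The restriction of $\nabla u$ to
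$W$ sums to zero around each face, so it is a gradient. Therefore $W$ separates
these two domains, which proves the tree property.

Since $D\geq 2$, the removal of finitely many edges leaves exactly one infinite
component. This gives the claim on finite walls. A wall between two infinite
domains in the tree is thus infinite, and an infinite wall borders two infinite
domains. This gives the subtree. Any wall that leaves it is finite and cuts off
a finite set, which proves the last claim. \qed

\begin{prop}\label{onewall}
  For $\nu\otimes\nu$-almost every pair, at most one wall is infinite.
\end{prop}
{\sc Proof}: Sample $S$ from $\nu\otimes\nu$, and orient all walls, finite or
not, by independent fair coins. This gives a stationary law $\tilde\nu$ on
pairs, and it suffices to prove the claim for $\tilde\nu$. Given $S$, the
difference $u(x)-u(o)$ is a sum of $O(|x|)$ independent signs. It is almost
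surely $o(|x|)$, by Hoeffding's inequality and the Borel--Cantelli lemma. The
gradient of $h+h'$ has not been changed, so $h$ and $h'$ are
$\tilde\nu$-almost surely regular.

\smallskip\noindent{\em Step 1: $\tilde\nu$ is a Gibbs state for two
independent copies of the model.} For a stationary law on pairs and a finite
$B\subset E$, put
\begin{equation}\label{deficit}
   \delta(B) \;=\;
   \EE\log\frac{Z_B(M)\,Z_B(M')}{z(M\cap B)\,z(M'\cap B)}
   \;-\;H(M\cap B,\,M'\cap B\mid\partial)\, ,
\end{equation}
where $H$ is Shannon entropy and $\partial$ denotes the two boundary
conditions. This is the mean relative entropy of the law on $B$, given
$\partial$, with respect to the product of the two Gibbs distributions. By
martingale convergence, the law is Gibbs if and only if $\delta(B)=0$ for all
$B$.

If $B$ contains disjoint sets $B_1,\dots,B_p$, then
$\delta(B)\geq\sum_j\delta(B_j)$. To see this, condition in addition on the
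edges of $B$ outside the $B_j$ and on the boundary conditions of all $B_j$. The
reference distribution then becomes a product over $j$, and the inequality
follows from the chain rule and the convexity of relative entropy. Let
$\Lambda_N=\{x:|x|\leq N\}$, and let $B_N$ be the set of edges that start in
$\Lambda_N$. By stationarity, it is enough to show $\delta(B_N)=o(N^D)$ for
$\tilde\nu$. We compare with $\nu\otimes\nu$, for which $\delta=0$.

The denominator in (\ref{deficit}) depends only on $S$, so it contributes
equally for both laws. Conditioning on $\partial$ changes the entropy by
$O(N^{D-1})$. Let $K$ be the number of walls that meet only faces with all
their edges in $B_N$. It is a function of $S|_{B_N}$. The pair on $B_N$ is
determined by $S|_{B_N}$, the orientations of these $K$ walls, and
$O(N^{D-1})$ further bits at the boundary. Hence its entropy under
$\nu\otimes\nu$ is at most
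\[
   H(S|_{B_N})+\EE K\,\log2+O(N^{D-1})\, .
\]
Under $\tilde\nu$, it is at least $H(S|_{B_N})+\EE K\log2$. By symmetry between
$M$ and $M'$, it remains to prove
\begin{equation}\label{Zcompare}
   \EE_{\tilde\nu}\log Z_{B_N}(M)\;\leq\;\EE_\nu\log Z_{B_N}(M)+o(N^D)\, .
\end{equation}

Fix a small $\varepsilon>0$ and put $N'=\lceil(1+2\varepsilon)N\rceil$. Let
$r$ bound the change of $|x|$ along an edge, and put $c=\varepsilon\eta/(4r)$.
Let $g(x)$ equal $-cN$ for $|x|\leq N+r$ and $cN$ for
$|x|\geq(1+\varepsilon)N$, and let it be affine in $|x|$ in between. Then
$|\nabla g|\leq\eta$ for large $N$. For regular $h_1$ and $h_2$, consider the
height function
\[
   \bigl(h_2\wedge\lfloor\bar h+g\rfloor\bigr)\vee
   \bigl(h_1\wedge\lfloor\bar h-g\rfloor\bigr)\, .
\]
For large $N$, it equals $h_1$ on $\Lambda_{N+r}$, and it equals $h_2$ for
$(1+\varepsilon)N\leq|x|\leq N'$. We may continue it by $h_2$ outside
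$\Lambda_{N'}$. For the corresponding covers, this shows
\[
   \log Z_{B_N}(M_1)\;\leq\;\log Z_{B_{N'}}(M_2)+C\varepsilon N^D .
\]
Both logarithms are uniformly $O(N^D)$. We may thus take expectations, with
$M_1$ from $\tilde\nu$ and $M_2$ from $\nu$, at the cost of an error $o(N^D)$.
Since $\nu$ is Gibbs,
\[
   \EE_\nu\log Z_{B_N}(M)\;=\;H_\nu(M\cap B_N)+\EE_\nu\log z(M\cap B_N)
   +O(N^{D-1})\, ,
\]
and this changes by $O(\varepsilon N^D)$ when $N$ is replaced by $N'$. Letting
$\varepsilon\to0$ gives (\ref{Zcompare}).

\smallskip\noindent{\em Step 2: level sets.} For $c\in\ZZ$, let $n_c$ be the
number of infinite components of $\{u\geq c\}$. We show that
$\tilde\nu$-almost surely $n_c\leq2$ for all $c$, following Burton and Keane
\cite{BK}.

Call a finite connected set $T\subset\{u\geq c\}$ a {\em trifurcation of level
$c$} if its removal splits its component into at least three infinite pieces.
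By the counting lemma of \cite{BK}, the interior of $\Lambda_N$ contains at
most $O(N^{D-1})$ disjoint trifurcations of a given level. This bound uses only
the set $\{u\geq c\}\cap\Lambda_N$. By regularity, only $o(N)$ different sets
of this form occur as $c$ varies. So among a family of disjoint boxes in
$\Lambda_N$, only $o(N^D)$ contain a trifurcation of any level. By
stationarity, there are almost surely no trifurcations.

Now let $\Delta\subset V$ be finite and connected, and replace $h$ by
\begin{equation}\label{insert}
   h\vee\lfloor\bar h+A-\eta\,{\rm dist}(\,\cdot\,,\Delta)\rfloor
\end{equation}
with $A$ large. By (\ref{floor}) and regularity, this is a finite modification.
It only increases $u$, and it achieves $u\geq c$ on $\Delta$. If $n_c\geq3$,
choose $\Delta$ so that it meets three infinite components. In the merged
component, any finite connected set that contains all its new vertices is a
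trifurcation. By Step~1 and (G1), this case has probability zero.

\smallskip\noindent{\em Step 3: conclusion.} Let $I$ be the number of infinite
walls. Take a finite subtree of infinite domains and one of its two colour
classes. With positive conditional probability given $S$, the function $u$
equals some $c$ on this class and $c-1$ on the other. The domains of the first
class then lie in different components of $\{u\geq c\}$. A tree with four edges
has a colour class with at least three vertices, so Step~2 gives $I\leq3$.

Suppose that $I\in\{2,3\}$ has positive probability. By the same argument, with
positive probability $I\leq3$ and $n_c\geq2$ for some $c$. On this event,
$J=\sum_c\max(n_c-1,0)$ is finite, by the last claim of Lemma~\ref{tree}. The
modification (\ref{insert}) increases no $n_c$, and it strictly decreases $J$
if $\Delta$ meets two infinite components of the same level. But $J$ is
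translation invariant, so it agrees almost surely with a function that is
unchanged by finite modifications \cite[Prop.\ 14.9]{Georgii}. This
contradicts (G1). \qed

\subsubsection*{The tail of the heights}

\begin{prop}\label{tail}
  Either $\cT$ is trivial and $m$ is rough, or $m$ is flat and $\cT$ is
  generated, up to null sets, by a real function $\theta$ that satisfies
  \begin{equation}\label{offset}
     \theta\bigl(h(\,\cdot-t)+a\bigr)\;=\;\theta(h)+a-s\cdot t\, .
  \end{equation}
\end{prop}
{\sc Proof}: Consider first the pairs without an infinite domain. For these,
the tree has a unique ray $C_0,C_1,\dots$ that starts at the domain of $o$.
Every infinite connected set meets all but finitely many $C_j$. Given $S$, the
walls along the ray have independent fair orientations, by (G2). So $u(C_j)$ is
a simple random walk and vanishes infinitely often. Thus $\{u\neq0\}$ has only
finite components, for almost every such pair.

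For almost every other pair, Proposition~\ref{onewall} shows that $u$ takes one
value or two consecutive values on the infinite domains. Write $h\preceq h'$ if
$\{u>0\}$ has no infinite component. By Lemma~\ref{tree},
\begin{equation}\label{compare}
   h\preceq h' \quad\text{or}\quad h'\preceq h
   \qquad\text{for $m\otimes m$-almost every pair.}
\end{equation}

For a finite set $\Delta\subset V$, let $\tau_\Delta$ exchange $h$ and $h'$ on
all finite components of $\{u\neq0\}$ that meet $\Delta$. Since
$|\nabla u|\leq1$, the sign of $u$ is constant on each component. The result is
again a pair of height functions, and (G2) applies to $\tau_\Delta$.

\smallskip\noindent{\em Case 1: almost no pair has an infinite domain.} Then
$\tau_\Delta$ exchanges the two patterns on all of $\Delta$. Let $F\in\cT$, and
let $A,A'$ be cylinder sets that prescribe the heights on $\Delta\ni o$. They
have finite measure, and $\tau_\Delta$ maps $(F\cap A)\times A'$ onto
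$(F\cap A')\times A$. Hence $m(F\cap A)\,m(A')=m(F\cap A')\,m(A)$. It follows
that $m(F\cap\,\cdot\,)$ is a constant multiple of $m$, so $F$ is null or
co-null. As $m$ is infinite, it is rough.

\smallskip\noindent{\em Case 2: infinite domains occur with positive measure.}
Let $j(h,h')$ be the supremum of all $c$ such that $\{u\geq c\}$ has an
infinite component. It is unchanged by finite modifications, it satisfies
$j(h+1,h')=j(h,h')+1$, and it is finite on a set of positive measure. For a
suitable $h'$, the tail event $\{h:j(h,h')=0\}$ therefore has measure in
$(0,1]$. So $m$ is flat. By ergodicity, countably many translates of this event
cover almost all of $\Omega$.

We apply the extreme decomposition of Gibbs measures
\cite[Sec.\ 7.3]{Georgii} on each translate. It shows that the conditional
measures $\pi_h$ of $m$ given $\cT$ are tail trivial Gibbs probability measures
on height functions. The map $h\mapsto\pi_h$ is equivariant and generates
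$\cT$, up to null sets.

The relation $\preceq$ is a tail event in each argument, so it has probability
$0$ or $1$ under $\pi_h\otimes\pi_{h'}$. If the probability is $1$, then the
first function, after applying $\tau_\Delta$, is bounded on $\Delta$ by the
original second function. By (G2), this means $\pi_h\leq\pi_{h'}$ in the
stochastic order. By (\ref{compare}), almost any two of the $\pi_h$ are thus
comparable. Let $\bar m$ be the image of $m$ under $h\mapsto\pi_h$, and let $Y$
be its support in the weak topology. The stochastic order is closed, so $Y$ is
totally ordered. The group $\ZZ^{D+1}$ acts on $Y$ and preserves both the order
and $\bar m$.

For $\pi\in Y$, the intervals $[\pi+a,\pi+a+1)$ with $a\in\ZZ$ partition $Y$.
Each is a fundamental domain for the vertical shift and so has measure one.
Hence there is a real function $\theta$ on $Y$ with
\[
   \theta(\pi')-\theta(\pi)\;=\;\bar m\bigl([\pi,\pi')\bigr)
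   \qquad(\pi\leq\pi')\, .
\]
Enumerate $V$ as $x_1,x_2,\dots$. The map
$\pi\mapsto\sum_p2^{-p}\int\arctan h(x_p)\,d\pi$ is strictly increasing, and it
identifies $Y$ with a subset of $\RR$. So $\theta$ is a distribution function,
and it is injective outside a null set. Consequently, $\theta(h):=\theta(\pi_h)$
generates $\cT$.

By invariance, $\alpha(g)=\theta(g\pi)-\theta(\pi)$ does not depend on $\pi$.
It is a homomorphism with $\alpha(0,1)=1$. For $t\in\ZZ^D$, choose $a\in\ZZ$
with $|\alpha(t,0)+a|<1$. Then $\pi-1\leq(t,a)\pi\leq\pi+1$, so the variables
$h(o-t)+a$ are tight under $\pi$. If we take a $\pi$ under which $h$ is almost
surely regular, we obtain $\alpha(t,0)=-s\cdot t$. This is (\ref{offset}).
\qed

\subsubsection*{The diffraction spectrum}

\begin{theorem}\label{main}
  Let $\nu$ be a non-degenerate ergodic Gibbs state of a dimer model in
  dimension $D\geq2$, with arbitrary periodic activities. For every shape and
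  every decoration, the diffraction measure exists almost surely and has no
  singular continuous part. Its Bragg part is given by (\ref{bragg}), with
  $\theta=0$ and $\alpha=0$ if $m$ is rough, and with $\theta$ from
  (\ref{offset}) and $\alpha=(-s,1)$ if $m$ is flat.
\end{theorem}
{\sc Proof}: By regularity and (\ref{shape}), $L$ is injective on the
hyperplane $\{(t,s\cdot t):t\in\RR^D\}$, which is the kernel of $(-s,1)$. So
Proposition~\ref{tail} verifies one of the two hypotheses of
Proposition~\ref{criterion}. \qed\smallskip

For the planar models (a), Sheffield has shown the following
\cite[Ch.\ 9]{Sheffield}, compare \cite[Sec.\ 4.1]{KOS}. If an ergodic Gibbs
state has its slope $s$ in the interior of the set of possible slopes, and if
it is the image of a Gibbs probability measure on height functions, then
$s\in\ZZ^2$. Our slopes are interior by (\ref{floor}). So $m$ is rough whenever
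$s\notin\ZZ^2$. For lozenges with frequencies $\rho_1,\rho_2,\rho_3>0$, we have
$s=(\rho_1,\rho_2)\notin\ZZ^2$, and we obtain

\begin{coro}\label{lozenge}
  Consider the random lozenge tiling with $\rho_1\rho_2\rho_3>0$ and with
  spanning edge vectors that satisfy
  $\lambda_1v_1+\lambda_2v_2+\lambda_3v_3=0$, where all $\lambda_j>0$. The
  diffraction of its vertex set is almost surely
  \begin{equation}
     \hat\gamma\;=\;d^2\!\!\sum_{k\,:\;k\cdot v_j\in\ZZ\;(j=1,2,3)}\!\!
     \delta_k\;+\;\hat\gamma_{ac}\, .
  \end{equation}
  If the $\lambda_j$ are linearly independent over $\QQ$, then
  $\hat\gamma=d^2\delta_0+\hat\gamma_{ac}$. \qed
\end{coro}

For the regular lozenges with scatterers at their centres, (\ref{bragg})
reduces to the formula of \cite[Thm.\ 5]{BH}. The height has logarithmic
variance \cite{Kenyon,KOS}, so the scaling argument of the Introduction applies
to the last case of Corollary~\ref{lozenge}. Its conclusion about the spectral
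type fails there.

\smallskip
{\sc Remark}: Non-degeneracy cannot be dropped. A lozenge tiling with two tile
types consists of parallel rows, each of one type, and it has no finite
modifications. Any ergodic choice of the sequence of rows thus gives a Gibbs
state. The Thue--Morse sequence, with weights $\pm1$ at a distinguished vertex
of the two lozenges, gives singular continuous diffraction.

\smallskip
{\sc Remark}: In the flat case, the pairs $(k,\kappa)$ in (\ref{bragg}) form a
lattice in $\RR^{D+1}$. It contains points with $k\neq0$ and $|\kappa|$
arbitrarily small, and $\int_{\{0\in\Sigma\}}e^{2\pi i\kappa\theta}\,dm$ tends
to $1$ as $\kappa\to0$. So, if $L\ZZ^{D+1}$ is dense, the set $L\Sigma$ has a
non-trivial Bragg peak if and only if $m$ is flat.

\subsection*{Tilings of higher codimension}

In codimension two or more, lifted surfaces do not separate the lattice, and
the exchange argument is not available. However, all shapes share the
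coefficients $c(g)$ of (\ref{auto}). This permits an average over shapes, in
the spirit of the slicing theorems of geometric measure theory
\cite[Ch.\ 10]{Mattila}. No Gibbs property and no mixing are needed.

\begin{theorem}\label{generic}
  Let $m$ be a rough ergodic state, with $n$ and $D$ arbitrary. Then, for
  Lebesgue-almost every shape $L$ and for all decorations,
  \begin{equation}
     \hat\gamma\;=\;d^2\,\Bigl|\sum_j\int w_j\,dm\Bigr|^2\,\delta_0
     \;+\;\hat\gamma_{ac}\, .
  \end{equation}
  For a single weight $w$, there is a function $\varrho\in L^1(\RR^n/\ZZ^n)$,
  independent of $L$, such that $\hat\gamma_{ac}$ has the density
  $d\,\varrho(L^Tk)$ for almost every $L$.
\end{theorem}
{\sc Proof}: Consider a single weight $w$, and apply Lemma~\ref{interp} to the
representation of $\ZZ^n$ on $L^2(m)$. As in (\ref{tailversion}), the singular
component $w_s$ has a $\cT$-measurable version. The sets
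$\{|w_s|>\varepsilon\}$ are tail events of finite measure, so roughness gives
$w_s=0$. Thus
\[
   c(g)\;=\;\int_{\RR^n/\ZZ^n}e^{2\pi ig\cdot\xi}\,\varrho(\xi)\,d\xi
\]
for some $\varrho\in L^1$, of which we fix a Borel version. Its Fej\'er means
\[
   \varrho_N(\xi)\;=\;\sum_g a_N(g)\,c(g)\,e^{-2\pi ig\cdot\xi}
\]
converge to $\varrho$ in $L^1$. Here the $a_N$ are finitely supported, with
$0\leq a_N\leq1$ and $a_N\to1$ pointwise. Pass to a subsequence with
$\sum_N\|\varrho_N-\varrho\|_1<\infty$.

Let $\mathcal B$ be a ball in the space of linear maps, and let
$Q\subset\RR^D\setminus\{0\}$ be compact. For $k\in Q$, the image of Lebesgue
measure on $\mathcal B$ under $L\mapsto L^Tk \bmod\ZZ^n$ has a density that is
bounded uniformly in $k$. Hence
\[
   \int_{\mathcal B}\sum_N\int_Q|\varrho_N-\varrho|(L^Tk)\,dk\,dL
   \;\leq\;C\sum_N\|\varrho_N-\varrho\|_1\;<\;\infty\, .
\]
So, for almost every $L$, the functions $\varrho_N(L^Tk)$ converge to
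$\varrho(L^Tk)$ in $L^1_{\rm loc}(\RR^D\setminus\{0\})$.

Let $L$ be such a shape, and let $\psi\in C_c^\infty(\RR^D\setminus\{0\})$. We
have $|c(g)|\leq\|w\|_\infty^2\,m(0,g\in\Sigma)$. Together with (\ref{shape}),
this shows $\sum_g|c(g)\hat\psi(Lg)|<\infty$. By (\ref{auto}) and dominated
convergence,
\begin{align*}
   \hat\gamma(\psi)\;&=\;\lim_{N\to\infty}
      d\sum_ga_N(g)\,c(g)\,\hat\psi(Lg)\\
   &=\;\lim_{N\to\infty}d\int\psi(k)\,\varrho_N(L^Tk)\,dk
   \;=\;d\int\psi(k)\,\varrho(L^Tk)\,dk\, .
\end{align*}
Thus $\hat\gamma$ has the stated density away from the origin.

Every weight is a finite linear combination of indicators of finite patterns,
and there are countably many of these. The vectors in $L^2(P)$ whose spectral
measure is absolutely continuous away from $0$ form a translation invariant
subspace. By (\ref{dworkin}), one null set of shapes therefore serves for all
decorations. The mass at the origin follows from (\ref{campbell}) and
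ergodicity. \qed

\subsection*{Addendum: Tilings with $2n$-fold symmetry}

Theorem~\ref{generic} gives no information on an individual shape. We now show
that the regular rhombi, with exact symmetry, can have the same spectral type.
The examples are duals of multigrids with fluctuating lines. They are not
claimed to be Gibbs states.

Let $n\geq4$ and $v_j=(\cos\frac{\pi j}{n},\sin\frac{\pi j}{n})$ for
$0\leq j<n$, and let $Le_j=v_j$. Fix a smooth radial function $\beta$ that
equals $1$ for $|z|\leq1$ and $0$ for $|z|\geq2$. For $\ell=0,1,2,\dots$, take
independent Poisson processes in $\RR^2$ of intensity $4^{-\ell}$. Give their
points independent marks $\zeta_p$ that are uniform in
$[-\varepsilon,\varepsilon]$. Keep a point of the $\ell$th process if no other
point of that process lies within distance $2^{\ell+2}$, and put
\begin{equation}
   F(z)\;=\;\sum_{\ell\geq0}\;\sum_{p\text{ kept}}\zeta_p
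   \Bigl(\beta\bigl(2^{-\ell}(z-p)\bigr)-\beta\bigl(-2^{-\ell}p\bigr)\Bigr).
\end{equation}
The bumps of one scale have disjoint supports, so
$|\nabla F|\leq2\varepsilon\|\nabla\beta\|_\infty$. Each scale with
$2^{\ell+2}\leq|z|$ contributes the same positive amount to the variance of
$F(z)$, and each larger scale contributes $O(4^{-\ell}|z|^2)$. Hence
\begin{equation}\label{logvar}
   {\rm Var}\,F(z)\;=\;\sigma^2\log|z|+O(1)\qquad(|z|\to\infty)
\end{equation}
with $\sigma>0$. With independent copies $F_j$ of $F$, define
$G\colon\RR^2\to\RR^n$ by
\[
   G_j(z)\;=\;v_j\cdot z+F_j(z)+c_j\, ,
\]
where $c$ is distributed according to Lebesgue measure on $\RR^n$. The
resulting measure $\mu$ is invariant under translations of $z$ and under the
addition of constants to $G$.

For small $\varepsilon$, each map $(G_i,G_j)$ with $i\neq j$ is a
diffeomorphism of the plane with the orientation of its linear part. The curves
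$\{G_j\in\ZZ\}$ thus cross like the straight lines of a multigrid, and for
almost every $c$ no three of them meet. By de Bruijn's dualization
\cite{deBruijn}, the set $\Sigma(G)=\{\lfloor G(z)\rfloor:z\in\RR^2\}$ is the
lift of a tiling by rhombi with edges $v_j$. Up to a constant and a bounded
error, its phason field is the projection of $(F_j(z))_j$ to $\ker L$. By
(\ref{logvar}), it has logarithmic variance in every direction.

Let $z_0(G)$ be the point where $G_0=G_1=0$. We define $m$, up to a factor, as
the image under $G\mapsto\Sigma(G)$ of the restriction of $\mu$ to
$\{z_0\in[0,1)^2\}$. By Fubini's theorem and the translation invariance of
$\mu$, any other equivariant choice of $z_0$ gives the same measure. Since
$\Sigma(G+g)=\Sigma(G)+g$, it follows that $m$ is $\ZZ^n$-invariant. The
conditions $z_0\in[0,1)^2$ and $0\in\Sigma(G)$ confine $c$ to a bounded set. We
can therefore normalize $m$ to be a state.

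\begin{theorem}\label{symm}
  For $n\geq4$, this random rhombus tiling is ergodic, and its law is invariant
  under the rotation by $\pi/n$. For every decoration, its diffraction is
  absolutely continuous away from the origin. For the vertex set,
  $\hat\gamma=d^2\delta_0+\hat\gamma_{ac}$.
\end{theorem}
{\sc Proof}: Let $R$ be the rotation. The map
$G\mapsto(-G_{n-1},G_0,\dots,G_{n-2})\circ R^{-1}$ preserves $\mu$, and it
rotates the tiling by $R$, up to a translation. This proves the symmetry. As
$L\ZZ^n$ is dense for $n\geq4$, all other claims follow from
Proposition~\ref{criterion} once we know that $\cT$ is trivial.

Let $\chi$ be the indicator of a tail event, viewed as a function of the
Poisson data and of $c$. It is unchanged when $G$ is modified on a compact set.
Fix $j$. By the Borel--Cantelli lemma, infinitely many kept points of $F_j$
satisfy $|p|\leq2^\ell$. Call their marks $\zeta_1,\zeta_2,\dots$, and fix all
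data except these marks and $c_j$. Adding the same amount to one of these marks
and to $c_j$ changes $G$ only on a compact set. So, for each $q$, the function
$\chi$ depends on $c_j,\zeta_1,\dots,\zeta_q$ only through
$c_j-(\zeta_1+\dots+\zeta_q)$.

By the Hewitt--Savage law, $\chi$ is almost surely equal to a function of $c_j$
alone. Its values at $c_j$ and at $c_j+\delta$ differ by at most the total
variation distance between the law of $\zeta_1+\dots+\zeta_q$ and its shift by
$\delta$. This distance tends to $0$ as $q\to\infty$. Hence $\chi$ agrees
almost everywhere with a function that does not depend on $c_j$.

As this holds for all $j$, we may regard $\chi$ as a function of the Poisson
data only. Resampling these data in a bounded region, for finitely many $\ell$,
changes $G$ by a constant plus a function of compact support. So it almost
surely leaves $\chi$ unchanged, and $\chi$ is constant by Kolmogorov's zero-one
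law. \qed

\subsection*{Outlook}

None of these results contradicts the scaling predictions themselves. A planar
density that behaves like $|k-k_0|^{a-2}$, with $0<a<2$, has a finite-size
scaling between that of a Bragg peak and that of a bounded background. It is
nevertheless locally integrable, and so it belongs to the absolutely continuous
part; compare \cite{HofScaling} on the limits of scaling criteria. It would be
interesting to prove that such singularities occur in
Corollary~\ref{lozenge}.

The natural complete statement is that no non-degenerate ergodic Gibbs state of
the tilings by parallelepipeds with $n$ edge vectors in $\RR^D$ has singular
continuous diffraction. Theorem~\ref{main} proves this for $n=D+1$. For the
uniform planar ensembles with $n\geq4$, it remains open. There, roughness would
give the statement for almost every shape, by Theorem~\ref{generic}. Triviality
of the tail would give it for all shapes, including the symmetric ones, by
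Proposition~\ref{criterion}. We have proved neither property for these
ensembles. What does follow is that they can have a singular continuous part
only if they fail to be a single pure phase, in the sense that the tail of the
lifted surface is non-trivial.

For $D\geq3$, the icosahedral ensembles are not covered by Theorem~\ref{main}.
Even in codimension one, we have not decided which of its two cases occurs; see
\cite{AGP} for recent work on the localization of sloped height functions. By
the second Remark above, this question is equivalent to the existence of
non-trivial Bragg peaks for incommensurate shapes.

\end{document}
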